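\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[noend]{algorithmic}
\usepackage{algorithm}
\newcommand{\Ot}{\widetilde O}
\newcommand{\FDC}{\textsc{fdc}}
\newcommand{\Step}{\textsc{step}}
\newcommand{\Clean}{\textsc{cleanup}}
\newcommand{\Fix}{\textsc{fixup}}
\newcommand{\Probe}{\textsc{probe}}
\newcommand{\Report}{\textsc{report}}
\newcommand{\outs}{\mathsf{out}}
\newcommand{\ins}{\mathsf{in}}
\newcommand{\firsts}{\mathsf{first}}
\begin{document}
\title{Fully Dynamic Shortest Path Counts and Betweenness Centrality in Near-Quadratic Time on All Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We give a fully dynamic algorithm that maintains the number of shortest paths between every pair of vertices of a directed graph with positive edge weights. The counts have relative error $1/\mathrm{poly}(n)$, and the amortized time is $\Ot(n^2)$ per vertex update on \emph{every} graph. Counts with polylogarithmically many bits are exact. The previous bound, $O({\nu^*}^2\log^2 n)$ for exact counts, depends on the size $\nu^*$ of the shortest path dags and can be as large as $n^4$. In $\Ot(n^2)$ time per update we also obtain the betweenness centrality (BC) of any given vertex to high precision, and a $(1\pm\varepsilon)$-approximation of all BC scores that are at least $1/n$ times the average score, up to an additive $\varepsilon$. Conditional lower bounds show that the quadratic time is necessary, and that a combinatorial algorithm cannot avoid an additive error when it reports all scores.
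\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a directed graph with $n$ vertices, $m$ edges and positive edge weights $w$. Write $d(s,t)$ for the distance from $s$ to $t$, $\sigma_{st}$ for the number of shortest paths from $s$ to $t$, and $\sigma_{st}(v)$ for the number of these that contain $v$. The \emph{betweenness centrality} of $v$ is
\[
BC(v)=\sum_{s,t\ne v}\sigma_{st}(v)/\sigma_{st},
\]
where the sum is over the pairs with $d(s,t)<\infty$. It is a standard way to rank the vertices of a network, and Brandes~\cite{Bra} computes it for all $v$ in $O(mn+n^2\log n)$ time. We study graphs that undergo \emph{vertex updates}. Such an update names a vertex and inserts, deletes or reweights any of its edges.

Distances can be maintained in $\Ot(n^2)$ amortized time per update by the algorithms of Demetrescu and Italiano~\cite{DI} and Thorup~\cite{Tho}. (The notation $\Ot$ hides factors polylogarithmic in $n$.) Both algorithms break ties between shortest paths, which destroys the counts that define BC. Nasre, Pontecorvi and Ramachandran handled ties under incremental~\cite{NPRi} and decremental~\cite{NPRd} updates. Pontecorvi and Ramachandran~\cite{PR} then gave a fully dynamic algorithm with amortized cost $O({\nu^*}^2\log^2n)$, where $\nu^*$ bounds the number of edges on shortest paths through one vertex. This is near-quadratic when $\nu^*=O(n)$. However, $\nu^*=\Theta(n^2)$ already in a complete bipartite graph, and then the bound is worse than recomputation.

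We know of no later improvement of this bound. The practical exact algorithms have the worst case of recomputation~\cite{BMOS}. The sampling algorithms~\cite{BM,HAY} guarantee additive error $\varepsilon n^2$, which exceeds most scores in a network of small diameter. Static algorithms for distances and counts have recently improved~\cite{AV26,CVX}, but their exponents remain close to $3$ or above it. Kintali~\cite{Kin} asked in 2008 whether BC can be maintained in quadratic amortized time (and quadratic space). Table~\ref{tab:res} lists the main bounds.

\medskip\noindent{\bf Our Results.}
We remove the dependence on the number of ties.

\begin{theorem}\label{th:main}
Let $b$ be an integer with $\log n\le b=O(n)$. Consider $\Omega(n)$ vertex updates on a directed $n$-vertex graph with positive edge weights. After each update, algorithm \FDC{} outputs all distances and numbers $\tilde\sigma_{st}$ such that
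\[
|\tilde\sigma_{st}-\sigma_{st}|\le 2^{-b}\sigma_{st}\qquad\mbox{for all } s,t.
\]
The output is always correct. With high probability, the amortized cost is $O(n^2b^4\log^3n)$ operations on $O(b)$-bit numbers. Between updates, for any pair $s,t$ with $d(s,t)<\infty$, the algorithm can draw a shortest path whose distribution is within total variation distance $2^{-b}$ of uniform, using $O(\log n)$ expected operations per edge.
\end{theorem}

As in~\cite{DI,PR}, path lengths are added and compared at unit cost. High probability means probability $1-n^{-\kappa}$ for each stretch of $n$ updates, where $\kappa\ge1$ is any fixed integer. The updates may depend on earlier outputs. For relative error $1/\mathrm{poly}(n)$ the amortized time is $O(n^2\log^7n)$. This is optimal up to logarithmic factors, since one update can change $\Omega(n^2)$ counts.

\begin{theorem}\label{th:bc}
Let $h=1+n^{-2}\sum_vBC(v)$ in the current graph.
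\begin{enumerate}
\item[(a)] With the update bound of Theorem~\ref{th:main}, the score of any query vertex can be computed to relative error $2^{-b}$ in $O(n^2)$ operations.
\item[(b)] Let $\varepsilon<1$, and let $\varepsilon,\delta\ge n^{-O(1)}$. After an update that takes $\Ot(n^2)$ amortized time, all scores can be estimated in $\Ot(n+n^2h/(\varepsilon^2\delta))$ expected time. With high probability, the error at every vertex $v$ is at most $\varepsilon\max\{BC(v),\delta\}$. In particular, error $\varepsilon\max\{BC(v),h\}$ takes $\Ot(n^2/\varepsilon^2)$ time on every graph.
\end{enumerate}
\end{theorem}

Both parts are tight under standard hypotheses. The \emph{OMv conjecture} implies that there is no $O(n^{3-\zeta})$-time algorithm, $\zeta>0$, that is given a Boolean $n\times n$ matrix $B$ and then evaluates $x^{\top}By$ online for $n$ pairs of Boolean vectors~\cite{HKNS}. The \emph{combinatorial 4-clique hypothesis} says that no algorithm that avoids fast matrix multiplication detects a 4-clique in $O(n^{4-\zeta})$ time (see~\cite{JX}). Algorithm \FDC{} is combinatorial in this sense.

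\begin{theorem}\label{th:lb}
Fix $\zeta>0$ and $0\le\gamma\le1$, and let $\delta=n^{-\gamma}$.
\begin{enumerate}
\item[(a)] Under the OMv conjecture, no algorithm maintains whether $BC(v)>0$, for one fixed vertex $v$, in $O(n^{2-\zeta})$ amortized time.
\item[(b)] Under the combinatorial 4-clique hypothesis, no combinatorial algorithm maintains all scores with error at most $\frac13\max\{BC(v),\delta\}$ in $O(n^{2-\zeta}/\delta)$ amortized time, even on graphs with $h\le2$.
\end{enumerate}
\end{theorem}

The case $\gamma=1$ shows that, for the exact scores of all vertices in dense graphs, no combinatorial dynamic algorithm is polynomially faster than rerunning Brandes.

\begin{table}[t]
\centering\small
\begin{tabular}{l|l|l}
\hline
{\bf Paper}&{\bf Time per update}&{\bf Output}\\\hline
\cite{Bra} (static)&$O(mn+n^2\log n)$&counts and all scores, exact\\
\cite{DI,Tho}&$\Ot(n^2)$&distances and one path per pair\\
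\cite{NPRi} (incremental)&$O(n\nu^*)$&counts and all scores, exact\\
\cite{NPRd} (decremental)&$O({\nu^*}^2\log n)$&counts and all scores, exact\\
\cite{PR}&$O({\nu^*}^2\log^2n)$&counts and all scores, exact\\\hline
{\bf This paper}&$\Ot(n^2)$&counts and any one score, relative error $n^{-O(1)}$\\
{\bf This paper}&$\Ot(n^2/\varepsilon^2)$&all scores, error $\varepsilon\max\{BC(v),h\}$\\\hline
\end{tabular}
\smallskip
\caption{Related results. The exact algorithms assume unit-cost arithmetic on counts.}\label{tab:res}
\end{table}

\medskip\noindent{\bf Discussion of the parameters $b$ and $h$.}
Counts can have $\Omega(n)$ bits, so writing them down exactly can take $\Omega(n^3)$ bits. A near-quadratic bound on true running time must therefore limit the precision. If all counts are below $2^{b-1}$, rounding $\tilde\sigma_{st}$ gives $\sigma_{st}$ exactly. For example, if shortest paths have at most $k$ edges, then $\sigma_{st}\le n^k$. So we maintain \emph{exact} counts in $\Ot(n^2)$ time on all graphs with polylogarithmic $k$, whatever the value of $\nu^*$. In such graphs $h\le k$. In general the average score is $n(h-1)$, so $h$ is one more than a $1/n$ fraction of the average.

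Our results do not subsume~\cite{PR}, which is deterministic and gives all scores exactly when $\nu^*$ is small. Our bounds are amortized, and we store $\Ot(n^3)$ numbers.

\medskip\noindent{\bf Overview of the Paper.}
Section~\ref{sec:bc} derives the BC algorithms from Theorem~\ref{th:main} and proves the lower bounds. Section~\ref{sec:bkg} reviews the earlier ideas that we use. Sections~\ref{sec:ds} and~\ref{sec:alg} present the data structures and the algorithm, and Section~\ref{sec:new} explains what is new in them. Section~\ref{sec:proof} proves Theorem~\ref{th:main}.

\section{Fully Dynamic Betweenness Centrality}\label{sec:bc}

\noindent{\bf Proof of Theorem~\ref{th:bc}.}
(a) We have $\sigma_{st}(v)=\sigma_{sv}\sigma_{vt}$ if $d(s,v)+d(v,t)=d(s,t)$, and $\sigma_{st}(v)=0$ otherwise. So $BC(v)$ is a sum of at most $n^2$ positive terms $\sigma_{sv}\sigma_{vt}/\sigma_{st}$. It suffices to run \FDC{} with precision $b+3$.

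(b) We use the path sampling estimator of Riondato and Kornaropoulos~\cite{RK}. Pick $(s,t)\in V^2$ uniformly and, if $d(s,t)<\infty$, a uniform shortest path from $s$ to $t$. A vertex $v$ is interior to the path with probability $BC(v)/n^2$, and the expected number of edges is at most $h$. Take $r=\Theta(n^2\log n/(\varepsilon^2\delta))$ samples, and estimate $BC(v)$ by $n^2/r$ times the number of paths with $v$ in the interior. A Chernoff bound gives the stated error. For a suitable $b=O(\log n)$, the $r$ samples of Theorem~\ref{th:main} are within total variation distance $n^{-\kappa}$ of uniform ones. They take $O(rh\log n)$ expected time.

For the last claim, note that $h$ is the mean of a variable with values in $[1,n]$, namely one plus the number of interior vertices. So $O(n\log n)$ samples yield a value $\delta\in[h/4,h]$ with high probability.\qed

\medskip\noindent{\bf Proof of Theorem~\ref{th:lb}.}
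The reductions follow the staged pattern of~\cite{AV14,HKNS,JX}.

(a) Represent $B$ by unit-weight edges from row vertices to column vertices. Add a path $s\to v\to t$ with two edges of weight 2. Given $x$ and $y$, two vertex updates put unit-weight edges from $s$ to the rows in $x$, and from the columns in $y$ to $t$. Then $BC(v)>0$ if and only if $x^\top By=0$. There are $O(n)$ updates in total.

(b) We may assume $\zeta\le1$. Let $H$ be a simple graph on $n'$ vertices. Put $n=3n'+2$ and $k=\min\{n',\lfloor1/\delta\rfloor\}$. Split $V(H)$ into $O(n'/k)$ groups of at most $k$ vertices. For each group, build a graph from two copies $V_1,V_3$ of $V(H)$, a copy $V_2$ of the group, two vertices $x,y$, and isolated vertices as padding. For $s\in V_1$, $v\in V_2$ and $t\in V_3$, it has
\begin{itemize}
\item an edge $(s,v)$ of weight 2 if $sv\in E(H)$, and an edge $(v,t)$ of weight 2 if $vt\in E(H)$;
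\item an edge $(s,t)$ of weight 1 if $st\notin E(H)$;
\item edges $(x,t)$ and $(s,y)$ of weight 1.
\end{itemize}
There is one stage for each $u\in V(H)$. In it, two vertex updates make $(s,x)$ present exactly when $su\notin E(H)$, and $(y,t)$ present exactly when $ut\notin E(H)$, both with weight 1. Every path has at most two edges, so $h\le2$.

A path $s\to v\to t$ is shortest exactly when $st,su,ut\in E(H)$, and then $\sigma_{st}\le k$. Hence, for a neighbor $v\in V_2$ of $u$, we have $BC(v)\ge1/k\ge\delta$ if $u$ and $v$ lie in a 4-clique, and $BC(v)=0$ otherwise. The estimates distinguish these cases. We use $O(n^2/k)=O(n^2\delta)$ updates in all, so the excluded update time would detect a 4-clique in $O(n^{4-\zeta})$ time.\qed

\section{Background}\label{sec:bkg}

\subsection{The Demetrescu--Italiano Algorithm}
We use one result as a black box.

\begin{proposition}[\cite{DI}]\label{pr:di}
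The distance matrix of a directed graph with nonnegative real weights can be maintained deterministically in $O(n^2\log^3n)$ amortized time per vertex update, over $\Omega(n)$ updates. A shortest path can be reported in time proportional to its number of edges.
\end{proposition}

\subsection{Levels and Dummy Updates}
Thorup~\cite{Tho} groups the vertices into $O(\log n)$ levels by the time of their last update, so that the graph of each level only loses vertices. A \emph{dummy update}~\cite{DI,PR} treats a vertex as updated although its edges do not change. Pontecorvi and Ramachandran~\cite{PR} combine these two ideas. We do the same, but our dummy updates do not follow a fixed schedule.

\subsection{Counting Through Centers}
Splitting a path at a high-ranked vertex is the idea of 2-hop labels~\cite{CHKZ}, which were adapted to counting in~\cite{ZY}. Updating path counts by subtracting a product is used by King and Sagert~\cite{KS}. The worst-case dynamic distance algorithms~\cite{ACK,PW,Mao} give special treatment to vertices that lie on many stored paths. We find such vertices by doubling weights and rounding at random, as in Clarkson's reweighting method~\cite{Cla} and online set cover~\cite{AAABN}.

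\section{Data Structures for Algorithm \FDC}\label{sec:ds}

Logarithms are to base 2, and $n$ is sufficiently large. Let $\bar n=2^{\lceil\log n\rceil}$, and set
\[
\theta_0=2^{-b}\bar n^{-3},\qquad g_{\max}=(\kappa+2)\log\bar n,\qquad
\theta_1=2^{-48g_{\max}}\theta_0,\qquad \alpha=\theta_1\bar n^{-3},
\]
\[
\lambda=16\log(1/\alpha),\qquad L=\lceil3\log n\rceil+1,\qquad q=1/(144\lambda^2nL).
\]
Thus $\lambda=\Theta(b)$ and $\alpha\le n^{-48(\kappa+2)}$.

Counts are floating point numbers with $O(b)$ bits. A \emph{lower estimate} of $x\ge0$ is a number in $[(1-\alpha)x,x]$, and an \emph{upper estimate} is a number in $[x,(1+\alpha)x]$. With directed rounding we can compute either kind of estimate for a sum of products of nonnegative numbers. In particular, Dijkstra's algorithm finds the distances and estimates of the path counts from one source in $O(n^2)$ operations.

\subsection{A Level System for Paths}

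The algorithm proceeds in \emph{steps}, each of which is a real or a dummy update of one vertex. Let $T$ be the number of steps so far. The \emph{stamp} of a vertex is the last step that named it. Write $T=2^{i_1}+2^{i_2}+\cdots$ with $i_1>i_2>\cdots$, and split $\{1,\dots,T\}$ into consecutive blocks of these sizes. Each block $I$ defines a \emph{level}, and later blocks are \emph{newer}. We will have $T\le n^3$, so at most $L$ levels exist at any time. A level stores:
\begin{itemize}
\item the set $C$ of its \emph{centers}, which are the vertices with stamp in $I$;
\item the subgraph $K$ of $G$ induced by the vertices with stamp at most $\max I$;
\item a probability $p(v)$ for each vertex $v$ of $K$, initially $1/\bar n$.
\end{itemize}
While a level exists, $K$ changes only by losing the vertices that later steps name. Let $K^\circ$ be $K$ without the edges that leave centers.

A path \emph{belongs} to a level if it lies in $K$ and contains a vertex of $C$. Every path of $G$ belongs to exactly one level, the one whose block contains its largest stamp. Let $S(s,t)$ be the number of shortest $s$--$t$ paths of $G$ that belong to the level. These numbers sum to $\sigma_{st}$ over the levels.

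\subsection{Records and Bags}

\paragraph{\bf Search records.}
Each center $c$ is the root of three \emph{searches}, and each search has a graph $J$. The search $\outs(c)$ runs forward in $J=K$. The search $\ins(c)$ runs backward in $J=K$, and $\firsts(c)$ runs backward in $J=K^\circ$. Thus $\firsts(c)$ concerns the paths that end at $c$ and contain no other center. We describe forward searches. For backward ones, reverse all edges and all ordered pairs.

A search keeps a \emph{record} $(\ell,X,D)$ for every vertex $t$ of $J$. The record is \emph{valid} if
\begin{equation}\label{eq:valid}
\begin{array}{l}
\mbox{no $c$--$t$ path in $J$ is shorter than $\ell$, and}\\
\mbox{the number of $c$--$t$ paths in $J$ of length $\ell$ lies in $[X,X+D]$.}
\end{array}
\end{equation}
The record of the root is always $(0,1,0)$. The others start as $(0,0,0)$, which is valid.

Let $Y(t)$ be the number of $c$--$t$ paths in $J$ of length $d(c,t)$, where $d$ always denotes distance in the current graph $G$. Let $X^*(t)=X(t)$ if $\ell(t)=d(c,t)$, and $X^*(t)=0$ otherwise. Call an edge $(u,t)$ of $J$ \emph{tight} if $d(c,u)+w(u,t)=d(c,t)<\infty$. Call a center $c$ \emph{tight} for $(s,t)$ if $d(s,c)+d(c,t)=d(s,t)<\infty$. Splitting a path at its last edge, or at its first center, gives
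\begin{equation}\label{eq:split}
Y(t)=\sum_{(u,t)\ \mathrm{tight}}Y(u)\quad(t\ne c),\qquad
S(s,t)=\sum_{c\ \mathrm{tight}}Y_{\firsts(c)}(s)\,Y_{\outs(c)}(t).
\end{equation}
Let $N(t)$ and $N(s,t)$ be these two sums with $X^*$ in place of $Y$.

\paragraph{\bf Bags.}
We cannot afford to keep $N$ up to date, so we keep it within a constant factor. For $X>0$, let $\hat X$ be the least power of two that is at least $X$. A \emph{bag} is a set of items, each a pair (length, value).
\begin{itemize}
\item In a search, the bag of $t$ has an item $(\ell(u)+w(u,t),\hat X(u))$ for each edge $(u,t)$ of $J$ with $X(u)>0$.
\item In a level, the bag of $(s,t)$ has an item $(\ell+\ell',\hat X\hat X')$ for each center $c$ with $X,X'>0$. Here $(\ell,X,D)$ is the record of $s$ in $\firsts(c)$, and $(\ell',X',D')$ is the record of $t$ in $\outs(c)$.
\end{itemize}
Whenever a change to a record alters its items, we replace them. This \emph{publication} involves $O(n)$ items.

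If all records are valid, then $X>0$ implies $\ell\ge d(c,t)$. So no item is shorter than the distance between the endpoints of its bag. The items that attain this distance are called \emph{tight}. They correspond to the nonzero terms of $N(t)$ or $N(s,t)$.

A bag is a balanced search tree, ordered by length and then by decreasing value. Each node stores the least length in its subtree and an upper estimate of the total value at that length, recomputed from its children when they change. Insertions and deletions take $O(\log n)$ operations. The root gives an upper estimate $M$ of the total value of the tight items, and
\begin{equation}\label{eq:M}
N(t)\le M(t)\le4N(t),\qquad N(s,t)\le M(s,t)\le4(1+\alpha)N(s,t).
\end{equation}

\paragraph{\bf Pair records.}
Each level also keeps a triple $(\ell,A,z)$ for every pair $s\ne t$ in $K$, initially $(0,0,0)$. Here $A$ approximates the number of $s$--$t$ paths of length $\ell$ that belong to the level. The number $z$ is a rough value of $\sigma_{st}$ from the time when $A$ was last computed. Pair records are used only to produce the output.

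\section{The \FDC{} Algorithm}\label{sec:alg}

The updates are divided into \emph{phases} of $n$ real updates. At the start of a phase we give the vertices the stamps $1,\dots,n$, set $T=n$, and create the levels afresh. We then run Algorithm~\ref{alg:round} once without an update and without its call to \Step. Each execution of Algorithm~\ref{alg:round} is a \emph{round}. If $T$ is about to exceed $n^3$, we abandon the phase and start a new one on the current graph. We will see that this is unlikely.

\begin{algorithm}[ht]
\caption{\FDC$(v)$: the round for a real update of $v$}\label{alg:round}
\begin{algorithmic}[1]
\STATE apply the update to $G$ and update all distances (Proposition~\ref{pr:di})
\STATE draw an integer $g\ge0$ with $\Pr[g\ge i]=2^{-i}$; set $\theta\gets\theta_0\,2^{-48\min\{g,g_{\max}\}}$
\STATE mark all non-root search records unvisited; call \Step$(v)$
\WHILE{some search record is unvisited}
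\STATE mark the first unvisited record visited, and call \Fix{} on it
\STATE {\bf if} this call was an activation {\bf then} with probability $q$ call \Probe{} on the record
\ENDWHILE
\STATE call \Report
\end{algorithmic}
\end{algorithm}

Note that $\theta_1\le\theta\le\theta_0$. The records are ordered as follows. Newer levels come first. Within a level, the searches $\outs$ and $\ins$ come before the searches $\firsts$. Within a search, the vertices are sorted by $d(c,t)$. A call to \Probe{} may create new levels. Their non-root records start unvisited, so they are handled before the loop returns to an older level. No record is visited twice in one round.

\paragraph{\bf Steps.}
The procedure \Step$(v)$ increments $T$ and sets the stamp of $v$ to $T$. Let $2^i$ be the largest power of two that divides $T$. The procedure discards the levels whose blocks lie in $(T-2^i,T)$, and calls \Clean$(v)$ in every other level that contains $v$. It then creates the level of the block $(T-2^i,T]$, with $K=G$ and with initial records.

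\subsection{Description of \Clean}

Let $J$ be a graph in which no $s$--$t$ path is shorter than $\ell$. The number of $s$--$t$ paths in $J$ of length $\ell$ that contain $v$ is
\[
\Delta_J(s,t,\ell)=\begin{cases}\sigma^J_{sv}\,\sigma^J_{vt}&\mbox{if } d_J(s,v)+d_J(v,t)=\ell,\\0&\mbox{otherwise,}\end{cases}
\]
where $d_J$ and $\sigma^J$ refer to $J$. Indeed, a walk of length $\ell$ from $s$ to $t$ cannot repeat a vertex. We run Dijkstra's algorithm from $v$ and to $v$ in the stored graphs $K$, $K^\circ$ and $K-C$. After that, an upper estimate $\tilde\Delta_J$ of any such number takes $O(1)$ operations.

In every search record with $X>0$, we replace $X$ by a lower estimate of $\max\{0,X-\tilde\Delta_J(c,t,\ell)\}$. If the result is below $\alpha D$, we set $X=0$. In every pair record we subtract $\tilde\Delta_K(s,t,\ell)-\tilde\Delta_{K-C}(s,t,\ell)$ from $A$, where the second term is zero if $s$, $t$ or $v$ is a center. Finally we delete $v$ from the level, with all records, searches and items that involve it.

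\subsection{Description of \Fix{} and \Probe}

Algorithm~\ref{alg:fix} compares the error bound $D$ of a record with $\max\{W,X\}$, a rough value of $\sigma_{ct}$. If $D$ is too large, or the distance has grown beyond $\ell$, the record is \emph{renewed}. A renewal is cheap when the paths in $J$ are negligible. Otherwise it scans $O(n)$ edges, and we call it an \emph{activation}.

\begin{algorithm}[ht]
\caption{\Fix: visit the record $(\ell,X,D)$ of $t$ in a search with root $c$}\label{alg:fix}
\begin{algorithmic}[1]
\STATE {\bf if} $d(c,t)=\infty$ or $\ell>d(c,t)$ {\bf then return}\label{l:skip}
\STATE $W\gets$ an upper estimate of the sum of $M(c,t)$ over all newer levels; if the search is $\firsts(c)$, the sum also includes $X^*_{\ins(c)}(t)$
\STATE {\bf if} $\ell=d(c,t)$ and $D\le\theta\max\{W,X\}$ {\bf then return}\label{l:keep}
\STATE {\bf if} $M(t)\le\alpha W$ {\bf then} $X\gets0$ {\bf else} $X\gets$ a lower estimate of $N(t)$ \COMMENT{activation}\label{l:act}
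\STATE $\ell\gets d(c,t)$;\quad $D\gets64\,\theta\max\{W,X\}$
\end{algorithmic}
\end{algorithm}

For an activation, let $\Pi$ be the set of $c$--$t$ paths in $J$ of length $d(c,t)$ at that moment, so $|\Pi|=Y(t)$. Algorithm~\ref{alg:probe} samples one of them and issues dummy updates on it. The sample is drawn by running Dijkstra's algorithm with counts in $J$ and walking back from $t$.

\begin{algorithm}[ht]
\caption{\Probe: follow up an activation}\label{alg:probe}
\begin{algorithmic}[1]
\STATE draw $P\in\Pi$, within total variation distance $\alpha$ of uniform
\STATE \emph{select} each vertex $v$ of $P$ independently with probability $p(v)$
\STATE double $p(v)$ for every vertex $v$ of $P$
\STATE call \Step$(v)$ for every selected vertex $v$ \COMMENT{dummy updates}
\end{algorithmic}
\end{algorithm}

A selected vertex leaves $K$, and a vertex with $p(v)=1$ is always selected. Hence
\begin{equation}\label{eq:load}
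\mbox{each vertex lies on at most $\log\bar n+1$ of the paths probed in one level.}
\end{equation}

\subsection{Description of \Report}

For each pair $s\ne t$ with $d(s,t)<\infty$, let $z_{st}$ be an upper estimate of the sum of $M(s,t)$ over all levels. We renew the pair record of a level if $\ell<d(s,t)$, or if $\ell=d(s,t)$ and $z>2z_{st}$. To do so we list the tight items of value at least $\alpha z_{st}$ in the bag of $(s,t)$. We set $A$ to a lower estimate of the sum of their products $XX'$, and set $\ell=d(s,t)$ and $z=z_{st}$. The output $\tilde\sigma_{st}$ is the sum of $A$ over the levels with $\ell=d(s,t)$. The remaining counts are 0 or 1 and are known.

\section{New Features in Algorithm \FDC}\label{sec:new}

This section explains three design choices. The proofs do not depend on it.

\paragraph{\bf Dummy updates chosen by probing.}
An activation costs about $n$ operations, so we can afford only $\Ot(n)$ of them per update. Suppose that $\Omega(n)$ sources reach the rest of the graph through one of $v_1,v_2,\dots$, in this order of preference, and that the updates delete these vertices in order. Each deletion then outdates $\Omega(n^2)$ records. The remedy is to move the next $v_i$ to a new level before most of those records are activated. The paths through $v_i$ are then counted from the $O(n)$ records of $v_i$. Probing finds such vertices without knowing the future. By~\eqref{eq:load}, a future deletion can destroy only a few probed paths, and so it can spoil only a few activations.

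\paragraph{\bf Exponentially many ties.}
In a long chain of completely connected layers, a sparse random set of vertices leaves some shortest path untouched. So dummy updates cannot remove all shortest paths from an old level. They can remove all but an $\alpha$ fraction, and line~\ref{l:act} of \Fix{} ignores what remains. This is where the precision $b$ enters.

\paragraph{\bf The random threshold.}
A renewed record inherits the errors of its predecessors. With a fixed threshold, its error could be just below the threshold again, and a slight drop in $\sigma_{ct}$ would force another renewal. With our random threshold, every second renewal on average happens at a much smaller $\theta$ than the one needed to trigger it. Many renewals of one record then imply that $\sigma_{ct}$ has dropped by a large factor.

\section{Correctness and Complexity}\label{sec:proof}

We first bound the running time and then prove correctness. The time bound uses the following two lemmas. They hold for all outcomes of the coins, and are proved in Section~\ref{sec:corr} without any use of Section~\ref{sec:cost}. For a search record we abbreviate $\sigma_{ct}$ to $\sigma$.

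\begin{lemma}\label{lem:inv}
The following hold throughout the algorithm.
\begin{enumerate}
\item[(a)] Every search record is valid.
\item[(b)] From its visit until the end of the round, a search record satisfies $0\le Y-X^*\le9\theta\sigma$.
\item[(c)] A visit that passes line~\ref{l:skip} of \Fix{} ends with $D\le512\,\theta\sigma$. A renewal ends with $D\ge16\,\theta\sigma$.
\item[(d)] If a record with $\ell=d(c,t)$ is renewed, then $D>\theta\sigma/4$ before the renewal.
\item[(e)] Every activation has $|\Pi|\ge\alpha\sigma/8$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:z}
In \Report, $\sigma_{st}/2\le z_{st}\le8\sigma_{st}$.
\end{lemma}

\subsection{Complexity}\label{sec:cost}

We analyze one phase, stopped if $T$ reaches $n^3$. For now the real updates are fixed in advance; this assumption is removed at the end of Section~\ref{sec:corr}. Thus the graph $G_\tau$ of each round $\tau$ is fixed. A level is identified by its block, and there are at most $2n^3$ possible blocks. A phase has $O(n^5)$ visits, and hence $O(n^5)$ probes. Each of the next three lemmas fails with probability $O(n^{-\kappa-1})$. We use Chernoff bounds for sequences of trials whose success probabilities are bounded conditionally on the past.

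\begin{lemma}\label{lem:probe}
With high probability, every probe selects at most $6\lambda$ vertices.
\end{lemma}
\begin{proof}
Write $p(Q)=\sum_{v\in Q}p(v)$. Say that a path $Q$ becomes \emph{heavy} in a level if, just before some probe of that level, all its vertices are in $K$ and $p(Q)>\lambda$.

Fix a block and a path $Q$. Let $x$ be the sum of the success probabilities of the selection coins that this level has tossed so far for vertices of $Q$. Let $\Phi=e^x$ if all these coins failed, and $\Phi=0$ otherwise. Since $(1-p)e^p\le1$, the process $\Phi$ is a nonnegative supermartingale that starts at 1. The coins tossed for $v$ have total probability $p(v)-1/\bar n$. So if $Q$ becomes heavy, then $\Phi$ reaches $e^{\lambda-1}$. By the maximal inequality, this has probability at most $e^{1-\lambda}$.

For a block, a round $\tau$ and a pair $(s,t)$, consider the fraction of the shortest $s$--$t$ paths of $G_\tau$ that ever become heavy in that level. Let $F$ be the sum of these fractions over all blocks, rounds and pairs. Then $\mathrm E[F]\le4n^6e^{1-\lambda}$. By Lemma~\ref{lem:inv}(e), at any probe at most an $8F/\alpha$ fraction of the paths $Q\in\Pi$ have $p(Q)>\lambda$. Hence, for each $i$, the probability that the $i$-th probe draws such a path is at most $8\,\mathrm E[F]/\alpha+\alpha\le2\alpha$. If $p(P)\le\lambda$, then more than $6\lambda$ vertices are selected with probability at most $2^{-6\lambda}\le\alpha$. A union bound over the probes completes the proof.\qed
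\end{proof}

Consider a level that is created in round $\tau_0$ and last exists in round $\tau_1$. Let $U$ be the set of vertices named by the real updates of rounds $\tau_0+1,\dots,\tau_1$. An activation in this level is \emph{doomed} if at least half of the paths in its set $\Pi$ meet $U$.

\begin{lemma}\label{lem:doomed}
With high probability, the phase has $O(nL\log n/q)$ doomed activations.
\end{lemma}
\begin{proof}
Fix a block and two rounds $\tau_0<\tau_1$. This fixes $U$. Consider the activations of the level in which at least half of $\Pi$ meets $U$. This property is determined before the algorithm decides whether to probe. So, conditionally on the past, each such activation is followed with probability at least $q/4$ by a probe whose path meets $U$.

Let $k=\lceil a|U|\log n/q\rceil$ for a large constant $a$. If there are $k$ such activations, then, except with probability $e^{-kq/32}\le n^{-\kappa-7}$, they lead to at least $kq/8>|U|(\log\bar n+1)$ such probes. This contradicts~\eqref{eq:load}. Take a union bound over the block, $\tau_0$ and $\tau_1$. Every level then has $O(|U|\log n/q)$ doomed activations; if $U$ is empty it has none. At most $L$ levels exist when a real update arrives, so the sizes $|U|$ sum to at most $nL$.\qed
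\end{proof}

\begin{lemma}\label{lem:last}
With high probability, all but the last $\lambda+1$ activations of each search record are doomed.
\end{lemma}
\begin{proof}
With high probability $g\le g_{\max}$ in every round. Fix a record. Call a round \emph{critical} if the record exists at its start, $\ell=d(c,t)$ after the update, and
\begin{equation}\label{eq:crit}
D>\theta_0\,2^{-48g}\,\sigma/4 .
\end{equation}
The values $\ell$, $D$, $d(c,t)$ and $\sigma$ are determined before $g$ is drawn. So~\eqref{eq:crit} says that $g\ge g^*$, for an integer $g^*\ge0$ that is known in advance. Call a critical round \emph{lucky} if $g>g^*$. Since $g$ is geometric, each critical round is lucky with probability $1/2$, conditionally on the past. Among $\lambda$ consecutive critical rounds at least $\lambda/4$ are lucky, except with probability $e^{-\lambda/16}\le\alpha$. By a union bound we may assume this for all records and all starting points.

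By Lemma~\ref{lem:inv}(d), a renewal that does not increase $\ell$ occurs in a critical round. By Lemma~\ref{lem:inv}(c) and~\eqref{eq:crit}, the visit in a critical round multiplies $D$ by less than $2^{11}$. In a lucky round it multiplies $D$ by less than $2^{11-48}$. So, while $\ell$ is unchanged, $\lambda$ consecutive critical rounds multiply $D$ by at most $2^{11\lambda-12\lambda}=2^{-\lambda}$.

Now consider an activation in round $\tau$ that is followed by at least $\lambda+1$ renewals of the same record. Let $\sigma_\tau$ be the value of $\sigma$ in that round. A path in $\Pi$ that avoids $U$ stays in $G$, with the same length $\ell$, in all rounds up to $\tau_1$.

If one of the later renewals increases $\ell$, then the distance has exceeded $\ell$. So every path in $\Pi$ meets $U$.

Otherwise, let $\tau'$ be the $(\lambda+1)$-th critical round after $\tau$. At its start, $D\le2^{-\lambda}\cdot512\,\theta_0\sigma_\tau\le\alpha^{16}\sigma_\tau$. From~\eqref{eq:crit} and $\theta\ge\alpha$ we get
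\[
\sigma_{\tau'}<4\alpha^{15}\sigma_\tau\le\alpha\sigma_\tau/16\le|\Pi|/2 .
\]
The distance in round $\tau'$ is $\ell$, so at most $\sigma_{\tau'}$ paths of $\Pi$ avoid $U$. In both cases the activation is doomed.\qed
\end{proof}

\begin{lemma}\label{lem:count}
With high probability, the phase has $O(nb\log^2n)$ steps, $O(n^2b^2\log^3n)$ activations and $O(n\log^2n)$ probes. In particular it is not abandoned.
\end{lemma}
\begin{proof}
Let $T$ be the number of steps and $a$ the number of activations. A level with a block of size $2^i$ has at most $2^i$ centers, and at most $T/2^i$ such levels are created. So all levels together have at most $LT$ centers and $3nLT$ search records. Lemmas~\ref{lem:doomed} and~\ref{lem:last} give
\[
a\le6\lambda nLT+O(nL\log n/q).
\]
By a Chernoff bound applied to every prefix of the activations, there are at most $2qa+O(\log n)$ probes with high probability. Lemma~\ref{lem:probe} and the choice of $q$ then give
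\[
T\le2n+6\lambda\bigl(2qa+O(\log n)\bigr)\le72\lambda^2nLq\,T+O(\lambda nL\log n)=T/2+O(nb\log^2n).
\]
Hence $T=O(nb\log^2n)$, which is less than $n^3$. The other two bounds follow by substitution.\qed
\end{proof}

\noindent{\bf Proof of the time bound in Theorem~\ref{th:main}.}
We first leave out activations, changes to bags and the listing of items. A step or a probe then costs $O(n^2\log n)$ operations, and this covers the sorting and the first visits in a new level. The rest of a round costs $O(n^2\log n)$, and the distances cost $O(n^2\log^3n)$ amortized. By Lemma~\ref{lem:count} the total is $O(n^3b\log^3n)$ per phase.

After an activation we have $X\le\sigma$ and $D\ge16\,\theta_1\sigma$. Until the next renewal, $X$ only decreases, and it is set to zero once it is below $\alpha D$. A renewal that is not an activation also sets $X=0$. So each activation causes $O(\log(1/\alpha))=O(b)$ publications. The roots cause $O(LT)$ more. Therefore $O(n^3b^3\log^3n)$ items are created in the phase. This also bounds the cost of the edge scans in activations.

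Each item is inserted and deleted once, in $O(\log n)$ operations. Suppose that \Report{} lists an item of value $x$. Then $\alpha z_{st}\le x\le4\sigma_{st}\le8z_{st}$ by Lemmas~\ref{lem:inv} and~\ref{lem:z}. All renewals that list this item give the pair record the same $\ell$. Since $\ell$ never decreases, $z_{st}$ at least halves from each of them to the next. So an item is listed $O(b)$ times.

The phase therefore costs $O(n^3b^4\log^3n)$ operations, which we divide among its $n$ updates.\qed

\subsection{Correctness}\label{sec:corr}

We begin with the accuracy of the pair bags.

\begin{lemma}\label{lem:pair}
If all search records of a level satisfy $0\le Y-X^*\le9\theta\sigma$, then for all $s,t$,
\[
0\le S(s,t)-N(s,t)\le18|C|\,\theta\sigma_{st}.
\]
\end{lemma}
\begin{proof}
Compare the terms of a tight center $c$ in~\eqref{eq:split}. The two factors are at most $\sigma_{sc}$ and $\sigma_{ct}$, and each loses at most $9\theta$ times this bound. So the product loses at most $18\theta\sigma_{sc}\sigma_{ct}\le18\theta\sigma_{st}$.\qed
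\end{proof}

Every vertex is a center of exactly one level. So the error in Lemma~\ref{lem:pair}, summed over any set of levels, is at most $18n\theta\sigma_{st}$.

\medskip\noindent{\bf Proof of Lemma~\ref{lem:inv}.}
We use induction on the calls to \Clean{} and \Fix. Let $r(t)\le n$ be the position of $t$ in the sorted order of its search in the current round, with $r(c)=0$. We prove (b) in the stronger form
\begin{equation}\label{eq:strong}
0\le Y(t)-X^*(t)\le\bigl(8\theta+11n\alpha\,r(t)\bigr)\sigma_{ct}.
\end{equation}
This implies (b) because $11n^2\alpha\le\theta_1\le\theta$. It is trivial for the root. The \emph{deficit} of a record is the number of $c$--$t$ paths in $J$ of length $\ell$, minus $X$.

\smallskip\noindent\emph{Cleanup.}
Deleting a vertex preserves the first half of~\eqref{eq:valid}. A record that was never renewed keeps deficit zero. For any other record, let $\sigma'$ be the value of $\sigma$ at its last renewal. Since $J$ only shrinks, it has at most $\sigma'$ paths of length $\ell$ from $c$ to $t$. We subtract an upper estimate and round down, so the deficit stays nonnegative. It grows by at most $\alpha\sigma'$ from the estimate, by at most $\alpha\sigma'$ from the rounding, and by at most $\alpha D\le\alpha\sigma'$ if $X$ is set to zero. A level has at most $n$ cleanups. So all cleanups after a renewal add at most $3n\alpha\sigma'$ to the deficit. We account for this amount in advance, at the renewal.

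\smallskip\noindent\emph{The value $W$.}
We claim that every visit that computes $W$ has
\begin{equation}\label{eq:W}
W\le8\sigma\qquad\mbox{and}\qquad W+Y\ge\tfrac34\sigma .
\end{equation}
A shortest $c$--$t$ path either lies in $K$ or belongs to a newer level, and not both. So for the searches $\outs$ and $\ins$, the numbers $S(c,t)$ of the newer levels sum to $\sigma-Y$. All records of those levels have been visited. By~\eqref{eq:M} and Lemma~\ref{lem:pair},
\[
\sigma-Y-18n\theta\sigma\le W\le4(1+\alpha)^2\sigma .
\]
For $\firsts(c)$, the record of $t$ in $\ins(c)$ has also been visited, and its value is included in $W$. This gives $W\ge\sigma-(18n+9)\theta\sigma$, with the same upper bound. In both cases~\eqref{eq:W} follows.

\smallskip\noindent\emph{Visits without a renewal.}
If \Fix{} returns in line~\ref{l:skip}, then $Y=X^*=0$ for the rest of the round. If it returns in line~\ref{l:keep}, then $D\le8\theta\sigma$, by~\eqref{eq:W} and $X\le\sigma$. Validity then gives~\eqref{eq:strong} for the rest of the round. Part (c) also holds.

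\smallskip\noindent\emph{Renewals.}
Every $u$ with a tight edge $(u,t)$ is closer to $c$ than $t$ is. So it is the root or has been visited, and $r(u)<r(t)$. The numbers $\sigma_{cu}$ of these vertices sum to at most $\sigma$. By~\eqref{eq:split} and~\eqref{eq:strong},
\begin{equation}\label{eq:N}
0\le Y(t)-N(t)\le\bigl(8\theta+11n\alpha(r(t)-1)\bigr)\sigma .
\end{equation}
If line~\ref{l:act} sets $X=0$, it loses $N(t)\le M(t)\le\alpha W\le8\alpha\sigma$. An activation loses at most $\alpha\sigma$. Adding the allowance $3n\alpha\sigma$ for later cleanups, we see that the deficit stays at most $(8\theta+11n\alpha\,r(t))\sigma\le9\theta\sigma$ until the next renewal. This proves~\eqref{eq:strong}.

With~\eqref{eq:W}, the new $X$ satisfies $W+X\ge\sigma/2$. Hence $\sigma/4\le\max\{W,X\}\le8\sigma$, and $16\,\theta\sigma\le D\le512\,\theta\sigma$. This proves (c). It also shows that the deficit never exceeds $D$. No path in $J\subseteq G$ is shorter than the new $\ell=d(c,t)$, so (a) holds.

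\smallskip\noindent\emph{Parts (d) and (e).}
If the test in line~\ref{l:keep} fails with $\ell=d(c,t)$, then
\[
D>\tfrac\theta2(W+X)\ge\tfrac\theta2(W+Y-D)\ge\tfrac\theta2\bigl(\tfrac34\sigma-D\bigr),
\]
and so $D>\theta\sigma/4$. In an activation, $Y\ge N(t)\ge M(t)/4>\alpha W/4$. Then~\eqref{eq:W} gives $(1+4/\alpha)Y\ge\frac34\sigma$, and so $Y\ge\alpha\sigma/8$.\qed

\medskip\noindent{\bf Proof of Lemma~\ref{lem:z}.}
All search records have been visited when \Report{} is called. Sum~\eqref{eq:M} and Lemma~\ref{lem:pair} over all levels.\qed

\begin{lemma}\label{lem:out}
The output satisfies $|\tilde\sigma_{st}-\sigma_{st}|\le2^{-b}\sigma_{st}$.
\end{lemma}
\begin{proof}
Consider a pair record just after a renewal. From then on, $K$ has no $s$--$t$ path shorter than $\ell$, and it has at most $\sigma_{st}\le2z$ paths of length $\ell$. Compare $A$ with the number of these paths that belong to the level. Lemma~\ref{lem:pair} contributes an error of at most $36n\theta_0z$. The unlisted items and the rounding contribute $O(n\alpha z)$. The cleanup of $v$ removes exactly $\Delta_K-\Delta_{K-C}$ of these paths. Both terms are at most $2z$, so each cleanup adds an error of $O(\alpha z)$. The error therefore stays below $40n\theta_0z$ until the next renewal.

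After \Report, every pair record with $d(s,t)<\infty$ has $\ell\ge d(s,t)$. If $\ell>d(s,t)$, then $S(s,t)=0$. If $\ell=d(s,t)$, then $z\le2z_{st}\le16\sigma_{st}$. Summing over at most $L$ levels gives an error of $O(Ln\theta_0\sigma_{st})$, which is less than $2^{-b}\sigma_{st}$.\qed
\end{proof}

\begin{lemma}\label{lem:sample}
After a round, shortest paths can be sampled as stated in Theorem~\ref{th:main}.
\end{lemma}
\begin{proof}
By~\eqref{eq:split}, the following \emph{ideal} process gives a uniform shortest path. Choose a tight center $c$ of any level with probability $Y_{\firsts(c)}(s)Y_{\outs(c)}(t)/\sigma_{st}$. Then walk from $t$ to the root in $\outs(c)$, and from $s$ to the root in $\firsts(c)$. At a vertex $x$, take the tight edge $(u,x)$ with probability $Y(u)/Y(x)$.

We run this process with the weights $X^*$ in place of $Y$. To make a choice, we descend the relevant bag and draw a tight item in proportion to its value. For the first choice, we first pick a level in proportion to $M(s,t)$. We accept the item with probability $X/\hat X$ or $XX'/(\hat X\hat X')$, which is at least $1/4$, and otherwise repeat. A choice takes $O(\log n)$ expected operations, and rounding changes its distribution by $O(\alpha\log n)$. If there is no tight item, we return the path given by Proposition~\ref{pr:di}.

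If nonnegative weights are decreased and their sum loses a fraction $f$, the normalized distribution moves by at most $f$ in total variation. For the first choice $f\le18n\theta$, by Lemma~\ref{lem:pair}. At a vertex $x$ of $\outs(c)$ we have $f\le9\theta\sigma_{cx}/Y(x)$, by Lemma~\ref{lem:inv}(b) applied to the predecessors of $x$. The ideal process makes this choice with probability at most $\sigma_{sc}Y(x)\sigma_{xt}/\sigma_{st}$. It does so only if $s,c,x,t$ lie in this order on a shortest path, and then $\sigma_{sc}\sigma_{cx}\sigma_{xt}\le\sigma_{st}$. So each pair $(c,x)$ contributes at most $9\theta$ to the probability that the two processes diverge. The same holds in $\firsts(c)$. The total is $O(n^2\theta_0)$, which is less than $2^{-b}$.\qed
\end{proof}

\paragraph{\bf Adaptive updates.}
Correctness holds for all coins and all updates. It remains to prove the time bound when the updates depend on earlier outputs and on polynomially many sampled paths per phase. We hide the coins by random rounding, as Saks and Zhou do~\cite{SZ}.

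Run the algorithm with precision $b'=b+O(\log n)$. In each round, draw a fresh uniform multiple $\rho$ of $2^{-b'}$ in $[1,2)$. Truncate $\rho\tilde\sigma_{st}$ to its leading $b+3$ bits, divide by $\rho$, and output the result. The relative error is still at most $2^{-b}$. As $\rho$ varies, $\rho\sigma_{st}$ passes $O(2^b)$ truncation points. Each of them is within relative distance $2^{-b'}$ of $\rho\sigma_{st}$ for $O(1)$ values of $\rho$. So, except with probability $O(2^{b-b'})$, the output equals the one computed in the same way from the true $\sigma_{st}$.

Consider the interaction in which outputs are computed from the true counts and sampled paths are exactly uniform. In it, the updates are independent of the coins used in Algorithm~\ref{alg:round}, so Section~\ref{sec:cost} applies. By the previous paragraph and Lemma~\ref{lem:sample}, the real interaction can be coupled to agree with it throughout a phase, with high probability. This completes the proof of Theorem~\ref{th:main}.\qed

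\end{document}
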